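\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\pop}{\overline{N}}

\begin{document}

\title[Revealed tie-breaking]{Revealed tie-breaking: top trading cycles with identical houses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under strict preferences, top trading cycles (TTC) is the only individually rational, efficient, and strategy-proof rule for exchanging houses. When some houses are identical, TTC requires a way of breaking ties, and its known characterizations fail (Klaus, 2026). We characterize TTC with fixed tie-breaking on this domain, solving a problem left open by Sandholtz and Tai (2026). The key axiom asks that the choices a rule makes for an agent among identical houses never cycle. Furthermore, no list of axioms that each compare a bounded number of problems can characterize these rules in all populations. Such axioms do suffice when every agent breaks ties in favor of her own house, and when all agents break ties in the same way.
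\end{abstract}

\maketitle

\section{Introduction}

The housing market of Shapley and Scarf (1974) is the basic model of exchange without money, and Gale's \textit{top trading cycles} rule (TTC) is its standard solution. The case for this rule rests largely on a theorem of Ma (1994): when preferences are strict, no other rule is individually rational, Pareto efficient, and strategy-proof.

However, dormitory rooms, school seats, and job postings usually come in identical copies. Agents then rank \textit{types} of houses and are indifferent among houses of the same type. The usual practice is to break each agent's ties by a fixed order and then run TTC. Sandholtz and Tai (2026) show that on this domain of \textit{objective indifferences} the resulting rules are Pareto efficient and group strategy-proof, and they leave their axiomatic characterization open.

Klaus (2026) shows that the known characterizations do not supply the answer. With five agents and two types, she constructs a rule that is individually rational, Pareto efficient, group strategy-proof, non-bossy, and consistent, but is not welfare equivalent to any TTC rule with fixed tie-breaking. The obstacle is that an agent cannot rank a house above one of its copies, and the classical proofs depend on such reports.

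In this paper, we solve the characterization problem by reading the missing rankings from the rule itself. Suppose that an agent receives a house $h$ and that $h'$ is a copy of it. If she would receive $h'$ were $h$ withdrawn from the market, or if she can change who receives $h'$ by changing her report, then the rule has \textit{revealed} that it puts $h$ ahead of $h'$ for her.

Our main result is that a rule is TTC with fixed tie-breaking if and only if it is individually rational, Pareto efficient, strategy-proof, and consistent, and satisfies two new axioms (Theorem~\ref{main}). The first, a strong axiom of revealed preference (SARP), says that the revealed rankings have no cycles. The second, \textit{no forced swaps}, says that an agent who is moved to a copy of her own house would not obtain a better type if that copy were withdrawn. Both are vacuous when all houses are different, and the six axioms are independent. The result holds for every finite population with at least two types, and it identifies the matching itself, not only the agents' welfare.

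Secondly, we explain why the standard axioms could not succeed. A violation of strategy-proofness, non-bossiness, or consistency can be exhibited with two problems, whereas a violation of SARP may take many. For every $p$, we construct a rule that agrees with some TTC rule on any $p$ problems but is not welfare equivalent to any of them (Theorem~\ref{local}). Thus, the negative conclusion of Klaus (2026) extends to every list of axioms of bounded size.

Thirdly, we show that this difficulty disappears in two natural subclasses. When every agent breaks ties in favor of her own house, the weak axiom of revealed preference is enough (Corollary~\ref{own}). When all agents use the same order, neither consistency nor a variable population is needed: it suffices to add to Ma's axioms that two owners of identical houses never influence each other (Theorem~\ref{common}).\\

\noindent\textbf{Related literature.} Our results bear on the axiomatics of TTC, on exchange with indifferences, and on the recovery of orders from allocation rules.

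Ma's theorem has been reproved by Svensson (1999) and Sethuraman (2016), and refined by Takamiya (2001) and Ekici (2024), among others. Goel and Tamura (2026) study the domains of strict preferences on which it survives. From these proofs we borrow the device of moving an agent's own house to second place in her ranking. In school choice with several seats per school, Dur (2012) and Morrill (2015) characterize the TTC mechanism of Abdulkadiro\u{g}lu and S\"onmez (2003). Their axioms refer to given priorities, while ours refer to no order other than the agents' preferences.

For arbitrary indifferences, Alcalde-Unzu and Molis (2011) and Jaramillo and Manjunath (2012) design efficient variants of TTC. The closest positive result is due to Ehlers (2014), who characterizes TTC with fixed tie-breaking, up to welfare equivalence, by individual rationality, weak efficiency, strategy-proofness, non-bossiness, and consistency. His theorem requires a domain that contains all strict preferences, and Klaus (2026) shows that it is false under objective indifferences. We work in her model. To our knowledge, no characterization was previously available in it.

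The strong axiom of revealed preference goes back to Houthakker (1950). Chambers and Yenmez (2018) use a weak axiom to recover a priority order from a choice function, and Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez (2024) apply it to the choices induced by a mechanism. We use the same technique in Corollary~\ref{own}. The influence of one agent on another is studied by Satterthwaite and Sonnenschein (1981), P\'apai (2000), and Raghavan (2020). The method of Theorem~\ref{local}, building a long cycle that no small part of the data can detect, is in the tradition of Scott and Suppes (1958).

Section~\ref{model} presents the model and the new axioms, and Section~\ref{char} proves the characterization. Section~\ref{limits} deals with axioms of bounded size, Section~\ref{seccommon} with a common tie-breaking order, and Section~\ref{conclusion} concludes. The appendices contain the proof of Theorem~\ref{local} and the independence of the axioms.

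\section{Model}\label{model}

Let $\pop$ be a finite population. Each agent $i$ owns a house $h_i$ of type $\tau(i)$, and houses of the same type are called \textbf{identical}. We assume that at least two types occur in $\pop$.\footnote{With a single type, all matchings give everyone the same welfare.} A \textbf{coalition} is a non-empty set $N\subseteq \pop$. It is \textbf{pure} if its members own identical houses, and \textbf{mixed} otherwise.

A \textbf{problem} $(N,P)$ consists of a coalition and, for each $i\in N$, a strict linear order $P_i$ on the types owned in $N$. Agents compare houses by their types. The first type in $P_i$ is $i$'s \textbf{top type}. For a coalition $M\subseteq N$, we write $(M,P)$ for the problem obtained by restricting $P$ to the agents and types of $M$.

A \textbf{matching} for $N$ is a bijection from $N$ to $\{h_i:i\in N\}$. A \textbf{rule} $f$ selects a matching $f(N,P)$ for each problem, and $f_i(N,P)$ is $i$'s \textbf{allotment}. Two rules are \textbf{welfare equivalent} if they always give each agent the same type. We use four standard properties:
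\begin{itemize}
\item $f$ is \textbf{individually rational} if no agent ever prefers her own house to her allotment.
\item $f$ is \textbf{Pareto efficient} if, at every problem, no other matching makes someone better off and nobody worse off.
\item $f$ is \textbf{strategy-proof} if there are no $(N,P)$, $i\in N$, and $P'_i$ such that $i$ prefers $f_i(N,(P'_i,P_{-i}))$ to $f_i(N,P)$ according to $P_i$.
\item $f$ is \textbf{consistent} if, whenever the members of a coalition $M\subseteq N$ receive exactly the houses of $M$ at $f(N,P)$, we have $f_i(M,P)=f_i(N,P)$ for all $i\in M$.
\end{itemize}

A \textbf{tie-breaking profile} $\succ=(\succ_i)_{i\in\pop}$ gives each agent a linear order on the houses. Orders may differ across agents, and an agent need not put her own house first. The \textbf{TTC rule with fixed tie-breaking} $\TTC^\succ$ is computed as follows.

\begin{quote}\small
\underline{Top Trading Cycles Algorithm}\smallskip

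Each remaining agent $i$ considers her best type among the remaining houses and points to the $\succ_i$-first remaining house of that type, or equivalently to its owner. A cycle is selected, each of its members receives the house she points to, and the cycle is removed. This is repeated until no agent remains.
\end{quote}

As is well known, the outcome does not depend on the order in which cycles are removed. Every $\TTC^\succ$ satisfies the four properties above (Ehlers, 2014; Sandholtz and Tai, 2026; see Klaus, 2026, Lemma 1).

We call a cycle that is present at the start of the algorithm a \textbf{first cycle}, and identify it with its set of members. A matching \textbf{executes} it if every member receives the house she points to. A first cycle $C$ remains one when agents outside $C$ leave or change their reports, and when members of $C$ change their reports but keep their top types.

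The new axioms are based on two observable features of a rule.

\begin{definition}
Let $f$ be a rule, $(N,P)$ a problem, and $k\in N$.
\begin{itemize}
\item If $f_k(N,P)=h_l$ with $l\neq k$, the \textbf{fallback} of $k$ is $f_k(N\setminus\{l\},P)$.
\item Agent $k$ \textbf{can redirect} a house if, for some $P'_k$, this house goes to different agents at $f(N,P)$ and $f(N,(P'_k,P_{-k}))$.
\end{itemize}
\end{definition}

\begin{definition}
For distinct identical houses $h$ and $h'$, write $h\rhd_k h'$ if there is a problem at which $k$ receives $h$ and either $h'$ is her fallback or she can redirect $h'$. The rule satisfies \textbf{SARP} if every $\rhd_k$ is acyclic, and \textbf{WARP} if every $\rhd_k$ is asymmetric.
\end{definition}

The fallback of $k$ is what she gets when the owner of her allotment withdraws. A house that she can redirect is one whose destination is still open when her report is consulted. In both cases the rule had a copy at hand and gave her $h$ instead. SARP asks that these decisions be coherent across problems.

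\begin{definition}
A rule has \textbf{no forced swaps} if an agent who receives a house identical to her own, but not her own, never prefers her fallback to it.
\end{definition}

Under this axiom, moving an agent between two identical houses cannot be a way of denying her a better type.

\begin{example}\label{klaus}\textit{The rule of Klaus (2026) violates WARP.}

Agents $1,2,3$ own houses of type $a$, and agents $4,5$ own houses of type $b$. Everyone breaks ties in favor of her own house, and
\[
\succ_1,\succ_2:\ h_4,h_5,\qquad \succ_3:\ h_5,h_4,\qquad \succ_4:\ h_1,h_3,h_2,\qquad \succ_5:\ h_1,h_2,h_3.
\]
Let $P$ be the profile at which everyone prefers the other type. The rule agrees with $\TTC^\succ$ except at $(\pop,P)$, where agents $1,\ldots,5$ receive $h_1,h_4,h_5,h_3,h_2$, respectively. There agent $4$ receives $h_3$ and her fallback is $h_1$. At $(\{1,3,4\},P)$ she receives $h_1$ and her fallback is $h_3$. Hence $h_3\rhd_4 h_1$ and $h_1\rhd_4 h_3$.\hfill$\Box$
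\end{example}

\section{A characterization of TTC via revealed tie-breaking}\label{char}

\begin{theorem}\label{main}
A rule is individually rational, Pareto efficient, strategy-proof, and consistent, has no forced swaps, and satisfies SARP if and only if it is $\TTC^\succ$ for some tie-breaking profile $\succ$.
\end{theorem}

The idea of the proof is as follows. SARP lets us extend the revealed rankings to a profile $\succ$. We then examine a smallest coalition on which the rule differs from $\TTC^\succ$. If a first cycle leaves out some agents, one of its members must receive the house of an outsider. Withdrawing that house gives her the house she points to, and this reveals a ranking contrary to $\succ$. If the first cycle contains everyone, there is no outsider to withdraw. In that case we find an agent who, by changing her top type, sets off a sequence of trades that redirects the house she was pointing to. Pure coalitions need a separate argument, because their members have only one possible report.

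We first prepare the ``only if'' part. Fix a rule $f$ satisfying the six axioms. By SARP, each $\rhd_k$ extends to a linear order $\succ_k$. Let $\varphi=\TTC^\succ$; pointers and first cycles will refer to this rule. By construction, $f$ has the following property:
\begin{quote}
\textbf{(A)} If $k$ receives $h$ at some problem, $h'$ is identical to $h$, and $h'\succ_k h$, then at that problem $h'$ is not her fallback and she cannot redirect it.
\end{quote}
Call a coalition $M$ \textbf{settled} if $f(M,P)=\varphi(M,P)$ for all $P$.

\begin{lemma}\label{proper}
Let $C\neq M$ be a first cycle at $(M,P)$. If $C$, $M\setminus C$, and $M\setminus\{l\}$ for every $l\in M\setminus C$ are settled, then $f(M,P)=\varphi(M,P)$.
\end{lemma}

\begin{proof}
Since $f$ is consistent and $M\setminus C$ is settled, it suffices to show that $f(M,P)$ executes $C$. Suppose that it does not.

Assume that some $k\in C$ receives neither her top type nor her own type. Change her report so that her top type is the same and her own type is second. By strategy-proofness she still does not receive her top type. Thus $C$ is still a first cycle and is still not executed. By individual rationality, $k$ receives her top type or her own type from now on, whatever the others report. Repeating this step at most $|C|$ times, we may assume that every member of $C$ receives her top type or her own type at $f(M,P)$.

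If the members of $C$ received exactly the houses of $C$, consistency would give them their allotments at $f(C,P)=\varphi(C,P)$, which executes $C$. Hence some $k\in C$ receives a house $h_l$ with $l\notin C$. Let $h$ be the house that $k$ points to. As $C$ is a first cycle at $(M\setminus\{l\},P)$ and this coalition is settled, $h$ is the fallback of $k$.

If $h_l$ is of $k$'s top type, then it is identical to $h$ and $h\succ_k h_l$, contradicting (A). Otherwise, $h_l$ is of her own type and she prefers $h$ to it, so $f$ has a forced swap.
\end{proof}

Now suppose that all of $M$ is a first cycle at $(M,P)$. Let $k^+$ be the agent to whom $k$ points. Write $[i,j]$ for the arc $i,i^+,\ldots,j$, which ends at the first occurrence of $j$.

\begin{lemma}\label{arcs}
Let $M$ be a first cycle at $(M,P)$, and suppose that $x=f(M,P)$ differs from $\varphi(M,P)$. Then there is a type $t$, with at least two owners in $M$, such that for every $w\in M$ there are distinct agents $k,e\in M$ satisfying:
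\begin{itemize}
\item[(i)] $k$ and $e$ have top type $t$, and $x$ gives both of them houses of type $t$;
\item[(ii)] $x$ gives $h_{k^+}$ to $e$;
\item[(iii)] $w\in[k^+,e]$, and in particular $w\neq k$.
\end{itemize}
\end{lemma}

\begin{proof}
The matching $\varphi(M,P)$ gives everyone her top type, so by Pareto efficiency $x$ does too. Let $\sigma(k)$ be the agent who receives $h_{k^+}$ at $x$. Then $\sigma$ is a permutation of $M$ other than the identity, and $k$ and $\sigma(k)$ have the same top type. Take an orbit $O$ of $\sigma$ with at least two members, and let $t$ be their top type. The houses $h_{k^+}$, $k\in O$, are distinct and of type $t$.

Placed one after another, the arcs $[k^+,\sigma(k)]$, $k\in O$, form a closed walk that moves forward along the cycle. Therefore they cover $M$. Choose $k\in O$ whose arc contains $w$, and let $e=\sigma(k)$. Since $e\neq k$, this arc does not contain $k$.
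\end{proof}

\begin{lemma}\label{whole}
Let $M$ be a mixed coalition that is a first cycle at $(M,P)$, and suppose that $f(M,P)\neq\varphi(M,P)$. Then there is a profile $P'$ such that $f(M,P')\neq\varphi(M,P')$ and $(M,P')$ has a first cycle $C\neq M$. If $M\setminus\{m\}$ is pure for some $m\in M$, then $C$ can be taken to contain $m$ and at least one other agent.
\end{lemma}

\begin{proof}
Take $t$ from Lemma~\ref{arcs}, and choose $w\in M$ who owns a type $u\neq t$. Let $k$ and $e$ be the corresponding agents, and put $j=k^+$. Let $P'$ differ from $P$ only in that $k$ has top type $u$. Agent $k$ receives at $f(M,P)$ a house identical to $h_j$ and below it in $\succ_k$. By (A), she cannot redirect $h_j$, so $e$ receives $h_j$ at $f(M,P')$. We show that $e$ does not receive it at $\varphi(M,P')$.

List the agents as $j,j^+,\ldots,k$, following the original cycle, and run the algorithm at $P'$. Every agent other than $k$ points to the next one in the list as long as the latter remains. Hence, at each step, the remaining agents form an initial segment of the list. The only cycle is the final part of that segment that starts at the agent to whom the last remaining agent points.

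\smallskip
\noindent\textbf{Claim.} \textit{As long as a house of type $u$ remains, the cycle that is removed starts at an owner of type $u$.}

At the first step, the last agent is $k$, whose top type is $u$. If a removed cycle starts at an owner of type $u$, the new last agent is her predecessor, who was pointing to her and so also has top type $u$. The claim follows by induction.
\smallskip

Suppose that $e$ receives $h_j$ at $\varphi(M,P')$. As $j$ heads the list, the last cycle removed is $[j,e]$. As $e\neq k$, some cycle is removed just before it, and that cycle starts at $e^+$. But $e^+$ owns type $t$, by Lemma~\ref{arcs}(i), while $w\in[j,e]$ still remains and owns type $u$. This contradicts the claim. Thus $f(M,P')\neq\varphi(M,P')$.

The first cycle $C$ at $P'$ starts at an owner of type $u$ and ends at $k$. Since $j$ owns type $t$, we have $j\notin C$. Finally, if $M\setminus\{m\}$ is pure, then $t$ is its type, because $t$ has two owners. So $w=m$ is the only owner of $u$, and $C$ contains both $m$ and $k\neq m$.
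\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that any $\TTC^\succ$ satisfies the two new axioms. Fix a problem and an agent $k$, and let $D$ be the set of agents removed before her. The cycles that make up $D$ can be removed in the same way if $k$ changes her report, and also if another member of $k$'s cycle withdraws. So $k$ cannot redirect a house of $D$, and her fallback is not a house of $D$. Among the other houses, her allotment is the $\succ_k$-first one of the best type. Hence she never prefers her fallback to her allotment, and $h\rhd_k h'$ implies $h\succ_k h'$.

For the converse, let $f$ and $\varphi$ be as above, and suppose that some coalition is not settled. Choose such a coalition $N$ with the fewest members, taking a mixed one if there is one of that size. All proper subcoalitions of $N$ are settled. By Lemma~\ref{proper}, at every profile where $f$ and $\varphi$ differ on $N$, the only first cycle is $N$ itself.

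\medskip
\noindent\textit{\textbf{Case I.} $N$ is mixed.} Lemma~\ref{whole} provides a profile at which $f$ and $\varphi$ differ and some first cycle is smaller than $N$. This is a contradiction.

\medskip
\noindent\textit{\textbf{Case II.} $N$ is pure.} By the choice of $N$, every mixed coalition with at most $|N|$ members is settled. Let $t$ be the type of $N$ and let $x$ be the matching that $f$ selects at the only problem for $N$. Choose an agent $m$ who owns a type $u\neq t$, put $M=N\cup\{m\}$, and let $P$ be the profile for $M$ at which everyone has top type $t$. By individual rationality, $m$ keeps her house at $f(M,P)$. By consistency, $f(M,P)$ agrees with $x$ on $N$.

Let $w\in N$ be the agent to whom $m$ points. Apply Lemma~\ref{arcs} to the problem for $N$ to obtain $k$ and $e$ with $w\in[j,e]$, where $j=k^+$. Let $P'$ differ from $P$ only in that $k$ has top type $u$. Property (A), applied at $(M,P)$, shows that $e$ receives $h_j$ at $f(M,P')$.

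The first cycle at $(M,P')$ is $[w,k]\cup\{m\}$, and it contains $e$. If $w=j$, then $\varphi$ gives $h_j$ to $m$. If $w\neq j$, then $j$ is not in this cycle. In either case $e$ does not receive $h_j$ at $\varphi(M,P')$, so $f(M,P')\neq\varphi(M,P')$.

Applying Lemma~\ref{whole} if this first cycle is all of $M$, we obtain a profile for $M$ at which $f$ and $\varphi$ differ and which has a first cycle $C\neq M$ containing $m$ and a member of $N$. The coalitions $C$ and $M\setminus\{l\}$, $l\notin C$, are mixed and have at most $|N|$ members. The coalition $M\setminus C$ is a proper subset of $N$. All of them are settled, which contradicts Lemma~\ref{proper}.
\end{proof}

\begin{remark}
The proof uses Pareto efficiency only in Lemma~\ref{arcs}. It can therefore be weakened to \textit{unanimity}: everyone receives her top type whenever this is feasible.\hfill$\Box$
\end{remark}

If the restriction on fallbacks is imposed on all agents, no incentive axiom is needed.

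\begin{corollary}\label{noSP}
A rule is TTC with fixed tie-breaking if and only if it is Pareto efficient and consistent, satisfies SARP, and no agent ever prefers her fallback to her allotment.
\end{corollary}

\begin{proof}
Necessity was shown above. Conversely, the last condition implies individual rationality, by induction on the size of the coalition. Strategy-proofness and the absence of forced swaps were used only in Lemma~\ref{proper}, to exclude that $h_l$ is not of $k$'s top type. This is now immediate, since her fallback is of her top type.
\end{proof}

A rule has \textbf{no idle swaps} if every agent who receives her own type keeps her own house. A tie-breaking profile is \textbf{own-first} if each $\succ_i$ ranks $h_i$ first.

\begin{corollary}\label{own}
A rule is individually rational, Pareto efficient, strategy-proof, and consistent, has no idle swaps, and satisfies WARP if and only if it is $\TTC^\succ$ for some own-first profile $\succ$.
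\end{corollary}

\begin{proof}
Under an own-first profile, an agent who points to her own type points to herself, so there are no idle swaps. The other axioms follow from Theorem~\ref{main}.

Conversely, the absence of idle swaps implies the absence of forced swaps. Fix an agent $k$. Among the houses of her own type, $h\rhd_k h'$ can hold only if $h=h_k$. So $\rhd_k$ is acyclic there, and no house is revealed to be ahead of $h_k$.

Now let $t\neq\tau(k)$, and let $B$ be a non-empty set of owners of $t$. Consider the problem for $B\cup\{k\}$ in which everyone prefers the other type. By Pareto efficiency and the absence of idle swaps, $k$ swaps with some $j\in B$ and the others keep their houses. For each other $j'\in B$, consistency implies that $k$ receives $h_j$ in the problem for $\{k,j,j'\}$, where her fallback is $h_{j'}$. Thus $h_j\rhd_k h_{j'}$ for all $j'\in B\setminus\{j\}$.

Taking $|B|=2$ and using WARP, we see that $\rhd_k$ is a tournament on the houses of type $t$. Taking $|B|=3$, we see that it has no cycle of length three, so it is transitive. Hence SARP holds, and each $\rhd_k$ has a linear extension that ranks $h_k$ first. The proof of Theorem~\ref{main} applies to any choice of extensions.
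\end{proof}

\section{The limits of local axioms}\label{limits}

SARP excludes cycles of every length, so checking it may involve many problems at once. In this section we show that some axiom of this kind is unavoidable.

\begin{definition}
A property is \textbf{$p$-local} if, for every rule that violates it, there is a set of at most $p$ problems such that every rule that agrees with it on these problems also violates the property.
\end{definition}

Individual rationality and Pareto efficiency are $1$-local. Strategy-proofness, group strategy-proofness, non-bossiness, consistency, and the absence of forced swaps are $2$-local. WARP is $4$-local, and the absence of revealed cycles of length at most $L$ is $2L$-local.

\begin{theorem}\label{local}
For every $p\geq1$ there are a population with two types and a rule $g$ such that:
\begin{itemize}
\item[(i)] on every set of at most $p$ problems, $g$ agrees with some TTC rule with fixed tie-breaking;
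\item[(ii)] $g$ is not welfare equivalent to any TTC rule with fixed tie-breaking.
\end{itemize}
\end{theorem}

Appendix~\ref{applocal} gives the proof. There, one agent ranks $n$ copies of her own house cyclically, and the other agents' orders ensure that she never chooses among more than three consecutive copies. Each comparison of neighbors affects someone's welfare, but only a large set of problems exposes the whole cycle.

By (i), $g$ has every $p$-local property that is shared by all TTC rules with fixed tie-breaking. This gives the following consequence.

\begin{corollary}
For no $p$ is there a family of $p$-local axioms, finite or infinite, that characterizes TTC with fixed tie-breaking in all populations, even up to welfare equivalence. In particular, SARP cannot be restricted to cycles of bounded length in Theorem~\ref{main}.
\end{corollary}

\section{Rules with a common tie-breaking order}\label{seccommon}

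In many applications, identical houses are ordered in the same way for everyone, for instance by the seniority of their owners. Call $\succ$ \textbf{common} if all agents have the same order. Among owners of identical houses, call $i$ \textbf{senior} to $j$, and $j$ \textbf{junior} to $i$, when this order puts $h_i$ ahead of $h_j$. We characterize these rules for a fixed coalition $N$, with axioms that refer only to the types that agents receive. We write $f(P)$ for $f(N,P)$.

\begin{definition}
Agent $i$ \textbf{influences} agent $j\neq i$ if $f_j(P)$ and $f_j(P'_i,P_{-i})$ are of different types for some $P$ and $P'_i$. The rule has \textbf{no mutual influence} if there are no two owners of identical houses each of whom influences the other.
\end{definition}

Agents who own different types are not restricted. When all houses are different the axiom is vacuous, and the next result is Ma's theorem.

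\begin{theorem}\label{common}
For a fixed coalition, a rule is individually rational, Pareto efficient, and strategy-proof, and has no mutual influence, if and only if it is welfare equivalent to $\TTC^\succ$ for some common profile $\succ$.
\end{theorem}

\begin{proof}
Under a common profile, nobody points to an agent while one of her seniors remains. So a junior never influences a senior, and $\TTC^\succ$ satisfies the four axioms. They are preserved by welfare equivalence. For the converse, let $f$ satisfy them. We may assume that $N$ is mixed.

\medskip
\noindent\textit{\textbf{Step 1.} Influence linearly orders the owners of each type.}

Fix a type $t$ and an agent $m$ who owns another type. Let $m$ rank $t$ first and $\tau(m)$ second. For a non-empty set $B$ of owners of $t$, let the members of $B$ rank $\tau(m)$ first and $t$ second, and let each other agent use a fixed report with her own type first. By individual rationality and Pareto efficiency, exactly one member $c(B)$ of $B$ receives type $\tau(m)$.

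If $c(\{i,j\})=i$, then $i$ influences $j$, because $c(\{j\})=j$. As there is no mutual influence, influence is a tournament on the owners of $t$, and $i$ influences $j$ exactly when $c(\{i,j\})=i$. Suppose that $i$ influences $j$, $j$ influences $l$, and $l$ influences $i$. By symmetry, assume that $c(\{i,j,l\})=i$. Since $c(\{i,l\})=l$, agent $j$ influences $i$, a contradiction. So the tournament is transitive. Let $\succ$ be a common profile under which $i$ is senior to $j$ exactly when she influences $j$.

\medskip
\noindent\textit{\textbf{Step 2.} $f$ is welfare equivalent to $\TTC^\succ$.}

Fix $P$, and let $C_1,C_2,\ldots$ be the cycles of $\TTC^\succ$ in order of removal. We show by induction on $s$ that $f$ gives the members of $C_1\cup\cdots\cup C_s$ their types in $\TTC^\succ(P)$ at every profile at which they report as in $P$.

Put $D=C_1\cup\cdots\cup C_{s-1}$ and $C=C_s$. We will never change the reports of $D$. By the induction hypothesis, the agents outside $D$ then receive as many houses of each type as they own. The members of $C$ own different types, and each is the most senior owner of her type outside $D$. All her juniors are outside $D\cup C$. For $i\in C$, let $t_i$ be the type she points to, which is her best type among those owned outside $D$. If $|C|=1$, the assertion follows from individual rationality, so let $|C|\geq2$.

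Suppose that, at a profile at which $D\cup C$ reports as in $P$, some $i\in C$ does not receive $t_i$. Modify the profile in two stages.
\begin{itemize}
\item[(a)] Let $i$ rank $t_i$ first and her own type second. By strategy-proofness and individual rationality, she receives her own type.
\item[(b)] One at a time, let the juniors of $i$ rank their own type first. They do not influence $i$, so she still receives her own type.
\end{itemize}
Now every owner of $\tau(i)$ outside $D$ receives $\tau(i)$. So the predecessor of $i$ in $C$ does not receive the type she points to. Apply (a) and (b) to her, and continue backward until every member of $C$ has been treated once.

At the final profile, each $i\in C$ receives $t_i$ or her own type, all her juniors receive their own type, and the last agent treated receives her own type. Whenever a member of $C$ receives her own type, her predecessor cannot receive that type, and so receives her own as well. Hence all members of $C$ receive their own types. Passing their allotments along the cycle makes all of them better off and affects nobody else, contradicting Pareto efficiency.
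\end{proof}

The rule of Example~\ref{klaus}, restricted to its five agents, shows that the last axiom cannot be dropped (Klaus, 2026, Theorem 1).

\section{Concluding remarks}\label{conclusion}

We have characterized TTC with fixed tie-breaking in markets with identical houses. Agents in these markets cannot report how they rank copies, but a rule discloses its own ranking through fallbacks and through the houses that an agent can redirect. Requiring this ranking to be acyclic, and ruling out forced swaps, closes the gap found by Klaus (2026). In general the requirement cannot be reduced to axioms of bounded size, although it can be for own-first and for common tie-breaking.

Like consistency, the two new axioms of Theorem~\ref{main} refer to the particular houses that agents receive, whereas Theorem~\ref{common} refers only to types. We have not given a characterization of the whole class in terms of types alone. By Theorem~\ref{local}, any such characterization must also use axioms that compare arbitrarily many problems.

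\appendix

\section{Proof of Theorem~\ref{local}}\label{applocal}

Let $n=2p+3$, and take indices modulo $n$. Agents $k,z,j_1,\ldots,j_n$ own houses of type $a$, and agents $m_1,\ldots,m_n$ own houses of type $b$. The \textit{neighbors} of $j_i$ are $j_{i-1}$ and $j_{i+1}$. We name houses by their owners. Fix arbitrary orders on the houses of type $b$, and order the houses of type $a$ as follows:
\begin{itemize}
\item $m_i$ ranks $j_{i+1}$, $z$, $j_i$ first, in this order, and ranks $k$ last.
\item $j_i$ ranks first the agents $j_l$ other than herself and her neighbors, then $k$, then herself, and then the rest.
\item $z$ ranks herself first.
\item For $s\in\{1,\ldots,n\}$, the $s$-th order of $k$ is $j_s,j_{s+1},\ldots,j_{s-1},k,z$.
\end{itemize}
Let $\varphi^s$ be the TTC rule in which $k$ uses her $s$-th order.

\begin{lemma}\label{window}
At each problem, all but at most two of the rules $\varphi^1,\ldots,\varphi^n$ select the same matching.
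\end{lemma}

\begin{proof}
We may assume that $k$ is present. Remove cycles that do not contain $k$ for as long as possible; this does not depend on $s$. Let $M$ be the set of remaining agents. From each of them the pointers lead to $k$, and the outcome is determined by the house that $k$ now points to.

If $M$ contains no $j_i$, that house does not depend on $s$. Otherwise, some agent other than $k$ points to $k$. This agent is not $z$, who puts her own house ahead of $k$'s. It is not an owner of type $b$ either, since they rank $k$ last and another house of type $a$ remains. So it is some $j_i$, and therefore $M\cap\{j_1,\ldots,j_n\}\subseteq\{j_{i-1},j_i,j_{i+1}\}$. For all $s\notin\{i,i+1\}$, agent $k$ ranks these three agents in the same way, ahead of herself and $z$.
\end{proof}

Since $n\geq5$, we can define $g$ at each problem as the matching selected by at least $n-2$ of the rules $\varphi^s$. Any $p$ problems exclude at most $2p<n$ values of $s$. This proves (i).

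For (ii), suppose that $g$ is welfare equivalent to $\TTC^{\succ'}$. Fix $i$, and put $m=m_i$, $j=j_{i+1}$, and $j'=j_i$. We consider problems in which $m$ is the only owner of type $b$. An agent is \textit{passive} if she prefers her own type, and everyone not declared passive prefers the other type. The \textit{winner} is the owner of type $a$ who receives $m$'s house. The two rules must have the same winner.

\begin{enumerate}
\item When $m$ is alone with two owners of type $a$, the winner is the one whom $m$ ranks higher. Hence $\succ'_m$ ranks $j,z,j',k$ in this order.

\item Take $\{m,j,z,k\}$ with $j$ passive. Under $g$ the cycle $m\to j\to k\to m$ forms and $k$ wins. Under $\succ'$, agent $z$ would win if $j$ pointed to $z$ or to herself. Hence $\succ'_j$ puts $k$ ahead of both $j$ and $z$.

\item Take $\{m,j,z,j'\}$ with $j$ passive. Under $g$, agent $j$ keeps her house and $z$ wins. Under $\succ'$, agent $j'$ would win if $j$ pointed to her. Hence $\succ'_j$ puts $j$ or $z$ ahead of $j'$. By (2), it puts $k$ first among $j,z,j',k$.

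\item Take $\{m,j,z,j',k\}$ with $j$ and $k$ passive. For every $s\neq i+1$, the cycle $m\to j\to k\to j'\to m$ forms under $\varphi^s$, so $j'$ wins under $g$. Under $\succ'$, agent $m$ points to $j$ and $j$ points to $k$. If $k$ points to $z$, then $z$ wins. If $k$ points to $j$, these two leave and $z$ wins. If $k$ points to herself, she leaves and we are in problem (3), so $z$ wins again. Hence $k$ points to $j'$.
\end{enumerate}

Thus $\succ'_k$ puts $j_i$ ahead of $j_{i+1}$ for every $i$, which is impossible for a linear order.\hfill$\Box$

\section{Independence of the axioms in Theorem~\ref{main}}

Each of the following rules violates exactly one of the six axioms. In the first three, all houses are different, so the two new axioms are vacuous.
\begin{itemize}
\item \textit{Individual rationality.} Serial dictatorship with a fixed order of the agents.
\item \textit{Pareto efficiency.} The rule under which everyone keeps her house.
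\item \textit{Strategy-proofness.} With three agents, select the individually rational matching that is best for agent $1$, subject to that best for agent $2$, and subject to that best for agent $3$. This rule is efficient and consistent. At $P_1:h_2,h_1,h_3$, $\ P_2:h_3,h_1,h_2$, $\ P_3:h_2,h_3,h_1$, agent $2$ receives $h_1$, and she obtains $h_3$ by reporting $h_3,h_2,h_1$.
\item \textit{SARP.} The rule of Example~\ref{klaus}. It satisfies the four standard axioms (Klaus, 2026, Theorem 1) and has no idle swaps.
\end{itemize}

In the two remaining examples, agents $1$ and $2$ own type $a$, agent $3$ owns type $b$, and $h_1\succ_3h_2$. With two types, individual rationality implies strategy-proofness.

\begin{example}\textit{Only consistency fails.}

Let $h_2\succ_1h_1$ and $h_1\succ_2h_2$. Let $f$ agree with $\TTC^\succ$, except that both agents keep their houses in the coalition $\{1,2\}$. When all three agents are present and prefer their own types, $1$ and $2$ swap, so $f$ is not consistent. It is welfare equivalent to $\TTC^\succ$, and hence individually rational and efficient. At the modified problem nobody has a fallback or can redirect a house. That problem determines a fallback only for an agent who receives $h_3$, which has no copy. So the two new axioms still hold.\hfill$\Box$
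\end{example}

\begin{example}\textit{Only the absence of forced swaps fails.}

Let $h_2\succ_1h_1$ and $h_2\succ_2h_1$. Let $f$ agree with $\TTC^\succ$, except when all three agents are present and prefer the other type. There agents $1,2,3$ receive $h_2,h_3,h_1$, respectively. The fallback of agent $1$ is $h_3$, so her swap is forced. The rule is individually rational and efficient. It is consistent because the modified matching is a single cycle on the whole population.

To check SARP, note that agent $2$ never receives $h_1$, and agent $3$ never receives $h_2$ when $h_1$ is present. Agent $1$ keeps $h_1$ in the presence of agent $2$ only if agent $3$ is absent or one of $2,3$ prefers her own type. In those cases agent $2$ keeps $h_2$ whatever $1$ reports. So $h_1\rhd_1h_2$ does not hold, and no revealed relation has a cycle.\hfill$\Box$
\end{example}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

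Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003): ``School choice: A mechanism design approach,'' \textit{American Economic Review}, 93, 729--747.

Alcalde-Unzu, J., and E. Molis (2011): ``Exchange of indivisible goods and indifferences: The top trading absorbing sets mechanisms,'' \textit{Games and Economic Behavior}, 73, 1--16.

Chambers, C. P., and M. B. Yenmez (2018): ``A simple characterization of responsive choice,'' \textit{Games and Economic Behavior}, 111, 217--221.

Duque-Rosas, E., J. S. Pereyra, and J. P. Torres-Mart\'{\i}nez (2024): ``Local non-bossiness,'' arXiv preprint.

Dur, U. (2012): ``A characterization of the top trading cycles mechanism for the school choice problem,'' MPRA Paper 41366.

Ehlers, L. (2014): ``Top trading with fixed tie-breaking in markets with indivisible goods,'' \textit{Journal of Economic Theory}, 151, 64--87.

Ekici, \"O. (2024): ``Pair-efficient reallocation of indivisible objects,'' \textit{Theoretical Economics}, 19, 551--564.

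Goel, S., and Y. Tamura (2026): ``TTC domains,'' arXiv:2501.15422.

Houthakker, H. S. (1950): ``Revealed preference and the utility function,'' \textit{Economica}, 17, 159--174.

Jaramillo, P., and V. Manjunath (2012): ``The difference indifference makes in strategy-proof allocation of objects,'' \textit{Journal of Economic Theory}, 147, 1913--1946.

Klaus, B. (2026): ``On the difficulty of characterizing top trading cycles with identical houses,'' arXiv:2611.03251.

Ma, J. (1994): ``Strategy-proofness and the strict core in a market with indivisibilities,'' \textit{International Journal of Game Theory}, 23, 75--83.

Morrill, T. (2015): ``Making just school assignments,'' \textit{Games and Economic Behavior}, 92, 18--27.

P\'apai, S. (2000): ``Strategyproof assignment by hierarchical exchange,'' \textit{Econometrica}, 68, 1403--1433.

Raghavan, M. (2020): ``Influence in private-goods allocation,'' \textit{Journal of Mathematical Economics}, 89, 14--28.

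Sandholtz, W., and A. Tai (2026): ``Shapley--Scarf markets with objective indifferences,'' arXiv:2503.18144.

Satterthwaite, M. A., and H. Sonnenschein (1981): ``Strategy-proof allocation mechanisms at differentiable points,'' \textit{Review of Economic Studies}, 48, 587--597.

Scott, D., and P. Suppes (1958): ``Foundational aspects of theories of measurement,'' \textit{Journal of Symbolic Logic}, 23, 113--128.

Sethuraman, J. (2016): ``An alternative proof of a characterization of the TTC mechanism,'' \textit{Operations Research Letters}, 44, 107--108.

Shapley, L., and H. Scarf (1974): ``On cores and indivisibility,'' \textit{Journal of Mathematical Economics}, 1, 23--37.

Svensson, L.-G. (1999): ``Strategy-proof allocation of indivisible goods,'' \textit{Social Choice and Welfare}, 16, 557--567.

Takamiya, K. (2001): ``Coalition strategy-proofness and monotonicity in Shapley--Scarf housing markets,'' \textit{Mathematical Social Sciences}, 41, 201--213.
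\par}

\end{document}
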